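# A short elementary proof of the matrix-weighted Fefferman–Stein inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakaroumpas and Soler i Gibert proved the Fefferman–Stein inequality for the Christ–Goldberg maximal operator by extrapolation for convex-body-valued functions. We prove it directly, with one stopping time, a one-line induction and Hölder's inequality. No theorem about weights, scalar or matrix, is assumed. The power of the $A_p$ characteristic is the same as theirs for $q\ge p$ and strictly smaller for $q<p$.

## 1. The result

Cubes in $\mathbb R^n$ have sides parallel to the axes. We write $|\cdot|$ for the Euclidean norm, the operator norm and Lebesgue measure. For $g\ge0$ put
$$\langle g\rangle_Q=\frac1{|Q|}\int_Q g,\qquad \langle g\rangle_{r,Q}=\langle g^r\rangle_Q^{1/r}.$$
Fix $1<p,q<\infty$, with conjugate exponents $p',q'$. The constants in $\lesssim$ and $\approx$ depend only on $n,d,p,q$.

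Let $W$ be a locally integrable function on $\mathbb R^n$ whose values are positive definite complex $d\times d$ matrices, and put $V=W^{1/p}$. The matrix $A_p$ characteristic is
$$[W]_{A_p}=\sup_Q\,\langle N_Q^p\rangle_Q,\qquad\text{where}\quad N_Q(x)=\big\langle |V(x)V(\cdot)^{-1}|\big\rangle_{p',Q}.$$
The Christ–Goldberg maximal function of $f:\mathbb R^n\to\mathbb C^d$ is
$$M_Wf(x)=\sup_{Q\ni x}\big\langle |V(x)f(\cdot)|\big\rangle_Q .$$

**Theorem.** *If $[W]_{A_p}<\infty$, then every sequence of measurable functions $f_k:\mathbb R^n\to\mathbb C^d$ satisfies*
$$\Big\|\Big(\sum_k (M_Wf_k)^q\Big)^{1/q}\Big\|_{L^p}\lesssim [W]_{A_p}^{\alpha}\,\Big\|\Big(\sum_k |W^{1/p}f_k|^q\Big)^{1/q}\Big\|_{L^p},$$
*where*
$$\alpha=\frac1{\min\{p,q\}}+\frac1{p(p-1)}.$$

The main theorem of Kakaroumpas and Soler i Gibert [KS, Theorem 1] is this inequality with the exponent $\max\{\frac1{p-1},\frac1{q-1}\}$. For $q\ge p$ we have $\alpha=\frac1{p-1}$. For $q<p$,
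$$\alpha<\frac1q+\frac1{q(q-1)}=\frac1{q-1}.$$
Since $[W]_{A_p}\ge1$, the Theorem contains theirs at full strength.

### Previous results

The unweighted inequality is due to Fefferman and Stein [FS]. For scalar weights, Cruz-Uribe, Martell and Pérez [CMP] found the optimal exponent $\max\{\frac1q,\frac1{p-1}\}$. For matrix weights and a single function, boundedness of $M_W$ is due to Christ and Goldberg [CG, G], and the optimal exponent $\frac1{p-1}$ is due to Isralowitz and Moen [IM].

To my knowledge, the proof in [KS] is the simplest existing proof of the full quantitative matrix theorem. It uses:

- the sharp single-function bound of [IM];
- the extrapolation theorem of Bownik and Cruz-Uribe [BC], which rests on the analysis of convex-set-valued functions;
- a transfer of that theory to $\mathbb C^d$, including measurable selection of John ellipsoids;
- compactness and measurability of infinite $\ell^q$ Minkowski sums.

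Cen and Lu [CL] recently obtained the sharp sequence bound for a different operator, in which $V(x)$ is replaced by a constant reducing matrix on each cube. They use sparse domination and the sharp reverse Hölder inequality. For $M_W$ itself they quote the bound of [KS].

### What is new

The proof below needs none of the four ingredients listed above. It also uses no reverse Hölder inequality, Carleson embedding, interpolation or duality argument. The single-function bound is obtained as a special case.

The two lemmas in Section 2 are standard and are proved for completeness. The stopping time in Step 1 adapts those of Hänninen and Lorist [HL] and Isralowitz [I]; see also [CL]. Isralowitz also bounded sparse sums like the one in (4), with the same power $\alpha$, using two sharp reverse Hölder inequalities, duality and maximal function estimates.

The new part is Steps 2 and 3, which replace that machinery: we insert an exponential of the depth in the stopping tree into Hölder's inequality. The underlying fact, that an $A_p$ weight decays geometrically along stopping generations, is classical [CF]. I have not seen the exponent $\alpha$ stated for $M_W$ when $q<p$.

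### Facts assumed

Beyond basic measure theory, we use two textbook facts. For a cube $Q$ and $x\in Q$, let $M_Qh(x)$ be the supremum of $\langle |h|\rangle_R$ over the dyadic subcubes $R$ of $Q$ that contain $x$.

- **Doob's inequality:** $\|M_Qh\|_{L^q(Q)}\le q'\|h\|_{L^q(Q)}$.
- **The one-third trick** (see [LN]): there are $3^n$ dyadic grids such that every cube $Q$ lies in a cube $R$ of one of them with $|R|\le6^n|Q|$.

## 2. Two standard lemmas

Write $A=[W]_{A_p}$. The first lemma contains everything we need about the weight.

**Lemma 1.** *For each cube $Q$ there is an invertible matrix $B_Q$ such that the scalar functions*
$$a_Q(x)=|V(x)B_Q|,\qquad b_Q(x)=|B_Q^{-1}V(x)^{-1}|$$
*satisfy*
$$\langle a_Q^p\rangle_Q\lesssim A,\qquad \langle b_Q^{p'}\rangle_Q\lesssim1. \tag{1}$$
*Moreover, for every cube $R$ and every measurable $E\subseteq R$,*
$$\frac{|E|}{|R|}\langle a_Q\rangle_{p,R}\le A^{1/p}\langle a_Q\mathbf 1_E\rangle_{p,R},\qquad 
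\frac{|E|}{|R|}\langle b_Q\rangle_{p',R}\le A^{1/p}\langle b_Q\mathbf 1_E\rangle_{p',R}. \tag{2}$$

*Proof.* Since $N_Q(x)<\infty$ for some $x$, we have $|V^{-1}|\in L^{p'}(Q)$. Hence $\rho(e)=\langle|V^{-1}e|\rangle_{p',Q}$ is a norm on $\mathbb C^d$.

Following Auerbach, choose $v_1,\dots,v_d$ in the closed unit ball of $\rho$ to maximize $|\det(v_1,\dots,v_d)|$. If $e=\sum z_iv_i\ne0$, replacing $v_i$ by $e/\rho(e)$ multiplies the determinant by $z_i/\rho(e)$. Therefore $\max|z_i|\le\rho(e)\le\sum|z_i|$. So the matrix defined by $B_Q^*=(v_1,\dots,v_d)^{-1}$ satisfies $|B_Q^*e|\approx\rho(e)$.

Apply this to the columns of $X^*$, where $X$ is any $d\times d$ matrix, and take adjoints:
$$|XB_Q|\approx\langle|XV^{-1}|\rangle_{p',Q}.$$
The choice $X=V(x)$ gives $a_Q\approx N_Q$, and the choice $X=B_Q^{-1}$ gives $\langle b_Q\rangle_{p',Q}\approx1$. This proves (1).

For (2), note that
$$a_Q(x)\le|V(x)V(y)^{-1}|\,a_Q(y),\qquad b_Q(y)\le b_Q(x)\,|V(x)V(y)^{-1}|.$$
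Integrating the first inequality over $y\in E$ and using Hölder's inequality gives
$$\frac{|E|}{|R|}\,a_Q(x)\le N_R(x)\langle a_Q\mathbf 1_E\rangle_{p,R}.$$
Taking the $L^p$ average over $x\in R$ proves the first half of (2). The second inequality gives $\langle b_Q\rangle_{p',R}\le b_Q(x)N_R(x)$. Integrating this over $x\in E$ and using Hölder's inequality proves the second half. ∎

Taking $E=R$ in (2) shows that $A\ge1$.

The second lemma is the unweighted weak-type estimate of [FS], in local dyadic form.

**Lemma 2.** *Let $h_k\ge0$, suppose $H=(\sum_k h_k^q)^{1/q}\in L^1(Q)$, and put $\lambda=2^{n+4}q'$. Then*
$$\Big|\Big\{x\in Q:\ \sum_k (M_Qh_k(x))^q>(\lambda\langle H\rangle_Q)^q\Big\}\Big|\le\frac{|Q|}2 .$$

*Proof.* The case $\langle H\rangle_Q=0$ is trivial, so normalize $\langle H\rangle_Q=1$. The maximal dyadic subcubes $P$ of $Q$ with $\langle H\rangle_P>4$ satisfy $\langle H\rangle_P\le2^{n+2}$. Their union $U$ has measure at most $|Q|/4$.

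Replace $h_k$ on each $P$ by its average there, and call the result $g_k$. Then $M_Qh_k=M_Qg_k$ off $U$. Also $(\sum_k g_k^q)^{1/q}\le2^{n+2}$ a.e. on $Q$, by Minkowski's inequality on $U$ and Lebesgue differentiation off $U$. By the inequalities of Chebyshev and Doob, the set in question has measure at most
$$|U|+\lambda^{-q}(2^{n+2}q')^q|Q|\le\big(\tfrac14+4^{-q}\big)|Q|\le\tfrac12|Q|.\qquad∎$$

## 3. Proof of the Theorem

Put $F=(\sum_k|Vf_k|^q)^{1/q}$. We may assume $F\in L^p$.

By the one-third trick, we may restrict the supremum in $M_W$ to one dyadic grid. By monotone convergence, we may keep only finitely many consecutive generations of that grid. The largest remaining cubes tile $\mathbb R^n$ and can be treated separately.

So fix a cube $Q_0$, and let $\mathcal T$ be the finite family of its dyadic subcubes down to some generation, including $Q_0$. For $Q\in\mathcal T$ define
$$\Phi_Q(x)=\Big(\sum_k\ \max_{R\in\mathcal T,\ x\in R\subseteq Q}\langle|V(x)f_k|\rangle_R^q\Big)^{1/q}\quad(x\in Q),$$
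and $\Phi_Q=0$ off $Q$. It suffices to prove
$$\int_{Q_0}\Phi_{Q_0}^p\lesssim A^{\alpha p}\int_{Q_0}F^p. \tag{3}$$

### Step 1. The stopping time

For $Q\in\mathcal T$ put $c_Q=\langle b_QF\rangle_Q$, which is finite by (1). The functions $h_k=|B_Q^{-1}f_k|$ satisfy
$$|V(x)f_k(y)|\le a_Q(x)h_k(y),\qquad \Big(\sum_k h_k^q\Big)^{1/q}\le b_QF.$$
Call a cube $P\in\mathcal T$ with $P\subseteq Q$ *bad* if
$$\sum_k\ \max_{R\in\mathcal T,\ P\subseteq R\subseteq Q}\langle h_k\rangle_R^q>(\lambda c_Q)^q,$$
and *good* otherwise. Let $\operatorname{ch}(Q)$, the *children* of $Q$, be the maximal bad cubes. Let $E_Q$ be the part of $Q$ that they do not cover.

Every bad cube lies in the set of Lemma 2, so $|E_Q|\ge|Q|/2$. In particular $Q$ is good, and its children are disjoint proper subcubes.

For $x\in Q$, let $P_x$ be the smallest good cube containing $x$. A cube $R\in\mathcal T$ with $x\in R\subseteq Q$ either contains $P_x$, or is bad and so lies in a child of $Q$. Since $P_x$ is good, the cubes of the first kind contribute at most $(\lambda c_Qa_Q(x))^q$ to $\Phi_Q(x)^q$. Hence
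$$\Phi_Q^q\le(\lambda c_Qa_Q)^q\mathbf 1_Q+\sum_{P\in\operatorname{ch}(Q)}\Phi_P^q .$$
Let $\mathcal S$ consist of $Q_0$, its children, their children, and so on. Iterating finitely many times gives
$$\Phi_{Q_0}^q\le\lambda^q\sum_{Q\in\mathcal S}(c_Qa_Q)^q\mathbf 1_Q. \tag{4}$$
From now on, sums over $Q$ run over $\mathcal S$.

### Step 2. The depth function

For $x\in Q\in\mathcal S$, let $m_Q(x)$ be the number of cubes $P\in\mathcal S$ with $x\in P\subsetneq Q$. Thus $m_Q=0$ on $E_Q$, and $m_Q=1+m_P$ on each child $P$ of $Q$. Write $w(E)=\int_Ew$.

**Lemma 3.** *Let $L\ge1$ and $\tau=1+\frac1{2L}$.*

*(i) If $0\le w\in L^1(Q_0)$ and $w(P)\le L\,w(E_P)$ for all $P\in\mathcal S$, then $\int_Q\tau^{m_Q}w\le2w(Q)$ for all $Q\in\mathcal S$.*

*(ii) For every $\gamma>0$ and $x\in Q_0$, we have $\sum_{Q\ni x}\tau^{-\gamma m_Q(x)}\le1+3L/\gamma$.*

*Proof.* (i) Use induction from the smallest cubes upward. If the claim holds for all children of $Q$ (there may be none), then
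$$\int_Q\tau^{m_Q}w\le w(E_Q)+2\tau\, w(Q\setminus E_Q)\le2\tau\, w(Q)-w(E_Q)\le\Big(2\tau-\frac1L\Big)w(Q)=2w(Q).$$

(ii) The cubes of $\mathcal S$ containing $x$ form a chain, so the integers $m_Q(x)\ge0$ are distinct. The sum is therefore at most $1+(\tau^\gamma-1)^{-1}$, and $\tau^\gamma-1\ge\gamma\log\tau\ge\gamma/(3L)$. ∎

Fix $Q\in\mathcal S$, and apply (2) with $R=P$ and $E=E_P$ for each $P\in\mathcal S$. This shows that the hypothesis of (i) holds for $w=a_Q^p$ with $L=2^pA$, and for $w=b_Q^{p'}$ with $L=2^{p'}A^{1/(p-1)}$.

Let $s$ and $t$, respectively, be the corresponding values of $\tau$. They do not depend on $Q$. Lemma 3 and (1) give
$$\langle a_Q^p\,s^{m_Q}\rangle_Q\lesssim A,\qquad\quad \sum_{Q\ni x}s^{-\gamma m_Q(x)}\lesssim A, \tag{5}$$
$$\langle b_Q^{p'}t^{m_Q}\rangle_Q\lesssim 1,\qquad\quad \sum_{Q\ni x}t^{-\gamma m_Q(x)}\lesssim A^{1/(p-1)}, \tag{6}$$
for any $\gamma>0$ depending only on $p$ and $q$.

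### Step 3. Hölder's inequality, twice

We first claim that
$$\Phi_{Q_0}^p\lesssim A^{\max\{p/q,\,1\}-1}\sum_Q c_Q^p\,a_Q^p\,s^{m_Q}\mathbf 1_Q. \tag{7}$$
For $q\ge p$ this follows from (4), because $\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^p}$ and $s\ge1$. For $q<p$, Hölder's inequality gives, at each point $x$,
$$\Big(\sum_{Q\ni x}(c_Qa_Q)^q\Big)^{p/q}\le\Big(\sum_{Q\ni x}s^{-\frac q{p-q}m_Q}\Big)^{p/q-1}\sum_{Q\ni x}c_Q^p\,a_Q^p\,s^{m_Q}.$$
So (7) follows from (4) and the second half of (5).

Integrating (7) and using the first half of (5), we get
$$\int_{Q_0}\Phi_{Q_0}^p\lesssim A^{\max\{p/q,\,1\}}\sum_Q|Q|\,c_Q^p. \tag{8}$$

Next write $b_QF=(b_Qt^{m_Q/p'})(Ft^{-m_Q/p'})$. By Hölder's inequality and the first half of (6),
$$|Q|\,c_Q^p\le\langle b_Q^{p'}t^{m_Q}\rangle_Q^{p-1}\int_QF^p\,t^{-(p-1)m_Q}\lesssim\int_QF^p\,t^{-(p-1)m_Q}.$$
Summing over $Q$ and using the second half of (6), we get
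$$\sum_Q|Q|\,c_Q^p\lesssim\int_{Q_0}F(x)^p\sum_{Q\ni x}t^{-(p-1)m_Q(x)}\,dx\lesssim A^{1/(p-1)}\int_{Q_0}F^p. \tag{9}$$

Since $\max\{p/q,1\}+\frac1{p-1}=\alpha p$, the estimates (8) and (9) give (3). The Theorem is proved. ∎

## 4. Remarks

1. After the initial reduction, only cubes of one grid occur. Hence the Theorem also holds for the maximal operator of a single dyadic grid, assuming the $A_p$ condition only on that grid.

2. For $q\ge p$ the exponent $\alpha$ is optimal, already for scalar weights [CMP]. For $q<p$ it exceeds the optimal scalar exponent by at most $\frac1{p(p-1)}$. We do not claim that it is optimal in that range.
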